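# Rayleigh–Schrödinger bounds for the leading eigenvector without a gap condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ be the leading eigenvector of $A+E$, where $A$ has eigenpairs $(\lambda_j,u_j)$ and $E$ is subgaussian noise. Zhong proved that $|\langle u_j,v\rangle|\lesssim\sqrt{\log n}/(\lambda_1-\lambda_j)$ under a condition on all the gaps of $A$. We show that for noise with equal off-diagonal variances, including GOE and GUE, no condition on $A$ is needed. For every $A$ and every $j$, the overlap has exact order $1/(\omega-\lambda_j)$ and a Gaussian upper tail, where $\omega>\lambda_1$ solves $\sum_j(\omega-\lambda_j)^{-2}=1$. The constants do not depend on the dimension. We also find the exact order of the angle between $v$ and $u_1$. For unequal variances we find the optimal gap condition up to a constant.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$ and let $A=\sum_j\lambda_ju_ju_j^*$ be Hermitian, with $\lambda_1\ge\dots\ge\lambda_n$ and $U=(u_1,\dots,u_n)$ unitary. Let $E$ be a random Hermitian matrix and put $W=U^*EU$. We use two noise models.

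- **(S)** The real and imaginary parts of $W_{ij}$, $i\le j$, are independent and centered, with subgaussian norm at most $K$.
- **(W)** Condition (S) holds, and $\mathbb E|W_{ij}|^2=1$ for $i\ne j$.

Model (S) is Zhong's model [1]. GOE and GUE noise satisfy (W) for every real symmetric and every Hermitian $A$, respectively.

Let $v$ be any measurably chosen unit eigenvector for the largest eigenvalue of $A+E$. Write $v_j=\langle u_j,v\rangle$ and $\sin^2\theta=1-|v_1|^2$. When $\delta=\lambda_1-\lambda_2>0$, put
$$d=(d_j)_{j\ge2},\qquad d_j=\frac1{\lambda_1-\lambda_j}.$$
Constants $c,C,C_0,\dots$, and those implicit in $\asymp$, depend only on $K$.

### 1.2 Previous results

Zhong's main theorem [1, Theorem 2.1] assumes (S) and, for a small constant $c_0$,
$$\sqrt{p\log n}\;n^{1/p}\|d\|_{p/(p-2)}\le c_0\ \text{ for some }p\ge2,\qquad\text{or}\qquad \log n\,\|d\|_1\le c_0. \tag{1}$$
It concludes that, with probability $1-O(1/n)$,
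$$|v_j|\le C\sqrt{\log n}\;d_j\qquad\text{for all }j\ge2. \tag{2}$$
Zhong asks whether the logarithm can be removed for a fixed $j$, and what the optimal gap condition is. Related work falls into three groups.

*Low-rank signals.* Following Vu [2], O'Rourke, Vu and Wang [3] obtained $\sin\theta\lesssim1/\delta+\sqrt n/\lambda_1$ for singular vectors under Gaussian noise, up to factors depending on the rank and on $\log n$. Tran and Vu [4] treat general noise under a moderate gap condition. Liu, Wang and Wang [5] treat low-rank signals with unequal noise variances.

*Relative perturbation theory.* Jirak and Wahl [6] and Wahl [7] justify perturbation expansions when the noise is small after weighting by the reduced resolvent. For Wigner noise this amounts to $\|d\|_1\|d\|_\infty\le c$.

*Random matrix theory.* The asymptotic theory of outliers is developed in [8, 9]. Local laws describe eigenvectors of deformed Wigner matrices under regularity assumptions on $A$ [10, 11, 12], typically with losses $n^\varepsilon$ in high-probability bounds. The recent preprint [13], which I have consulted only in part, allows general Hermitian deformations. Sharp results are known for special $A$. For $A=0$, optimal delocalization is due to Benigni and Lopatto [14] and was refined by Osman [15]. For critical finite-rank deformations of GOE and GUE, Bao, Wang and Zhu [16] find the limiting law of the overlap.

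To my knowledge, no previous result determines the overlaps up to constant factors for arbitrary $A$, even for Gaussian noise.

### 1.3 New results

Define $\omega>\lambda_1$ by
$$\sum_{j=1}^n\frac1{(\omega-\lambda_j)^2}=1. \tag{3}$$
This equation is familiar from free probability, where it determines the right edge of a free convolution with the semicircle law [17].

**Theorem 1.** Assume (W). For every $A$, every $1\le j\le n$ and every $t\ge1$,
$$\mathbb P\Big(|v_j|>\frac{C\sqrt t}{\omega-\lambda_j}\Big)\le e^{-t},\qquad \mathbb P\Big(|v_j|\ge\frac c{\omega-\lambda_j}\Big)\ge c.$$
In particular, $\mathbb E|v_j|^2\asymp(\omega-\lambda_j)^{-2}$.

Apply the first bound with $t+2\log j$ and take a union bound. With probability at least $1-e^{-t}$,
$$|v_j|\le\frac{C\sqrt{t+\log j}}{\omega-\lambda_j}\le\frac{C\sqrt{t+\log j}}{\lambda_1-\lambda_j}\qquad\text{for all }j\ge2 .$$
So under (W), **the bound (2) holds with assumption (1) deleted**, and the logarithm disappears for fixed $j$.

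**Theorem 2.** Assume (W) and $\delta>0$. Then $\mathbb E\sin^2\theta\asymp\min(1,\|d\|_2^2)$, and for every $t\ge1$,
$$\mathbb P\big(\sin\theta>C(\|d\|_2+\sqrt t/\delta)\big)\le e^{-t}.$$
In particular, along any sequence of problems with bounded $K$, $\sin\theta\to0$ in probability if and only if $\|d\|_2\to0$.

**Theorem 3.** Let $\delta>0$.

(a) There is $c_*>0$ such that, under (S) and $\|d\|_1\|d\|_\infty\le c_*$,
$$\mathbb P(|v_j|>C\sqrt t\,d_j)\le e^{-t}\qquad(j\ge2,\ t\ge1).$$

(b) For every $A$ with $\|d\|_1\|d\|_\infty>1+\|d\|_\infty^2$, there is noise satisfying (S), with $|W_{ij}|\le1$, for which surely $v\perp u_1$ and $\max_{j\ge2}|v_j|/d_j\ge1/\|d\|_2$.

Hölder's inequality gives $\|d\|_1\|d\|_\infty\le n^{2/p}\|d\|_{p/(p-2)}^2$, so (1) implies $\|d\|_1\|d\|_\infty=O(c_0^2/\log n)$. Hence Theorem 3(a) strictly contains Zhong's theorem in his full noise model. Its condition is of the type used in [6, 7]. Part (b) shows that it is optimal up to a constant for every spectrum with small $\|d\|_2$.

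**Examples.**

1. Let $\lambda_1-\lambda_j=\delta(j-1)^\alpha$ with fixed $\alpha\in(\frac12,1)$. The Davis–Kahan theorem needs $\delta\gg\sqrt n$. Condition (1) and the relative condition both need $\delta\gtrsim n^{(1-\alpha)/2}$. Under (W), consistency holds exactly when $\delta\to\infty$, however slowly.

2. Let $\delta=n^{1/4}/2$ and $\lambda_1-\lambda_j=n^{3/4}$ for $j\ge3$. Then $\|d\|_1\|d\|_\infty\to2$ and $\|d\|_2\asymp n^{-1/4}$. By Theorem 3(b), the bound (2) can fail by a power of $n$ under (S). So the variance assumption in Theorem 1 cannot be dropped.

3. Let $A=\beta\sqrt{n-1}\,u_1u_1^*$ with $0\le\beta\le2$. Writing $\omega=(1+y)\sqrt{n-1}$, equation (3) gives $(\omega-\lambda_1)^{-2}\asymp y$ and $y(1-\beta+y)^2\asymp1/n$. Thus $\mathbb E|v_1|^2$ has order $n^{-1}(1-\beta)^{-2}$, $n^{-1/3}$ and $\beta-1$, respectively below, inside and above the window $|\beta-1|\le n^{-1/3}$. The known scales of the BBP transition are therefore one case of Theorem 1.

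As in [1], we treat only the leading eigenvector, and non-Gaussian noise must be independent in the eigenbasis of $A$.

**Method.** We evaluate the resolvent $G$ of $A+E$ at a random real point to the right of the spectrum, chosen so that $z-\operatorname{tr}G(z)$ has a prescribed value. This combines the barrier method of [18, 19] with the use of characteristics as in [12]. The barrier moves very little when a row is added. Inserting this fact in the identity $\operatorname{tr}G^2=\sum_i(G^2)_{ii}$ produces equation (3) with its exact constant.

## 2. Tools

From now on we work in the basis $(u_j)$, so $H=\operatorname{diag}(\lambda_i)+W$. Sections 2–6 assume (W), although Section 2.1 is deterministic. The lemmas and propositions hold for matrices of any size, and we also apply them to principal minors of $H$. A failure probability $Ce^{-t}$ can be replaced by $e^{-t}$ by enlarging constants, and we do this without comment.

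### 2.1 Deterministic facts

For a Hermitian matrix $B$ with largest eigenvalue $\mu_B$, and for $z>\mu_B$, put
$$G_B(z)=(z-B)^{-1},\qquad f_B(z)=z-\operatorname{tr}G_B(z),\qquad N_B(z)=\sqrt{1+\operatorname{tr}G_B(z)^2}.$$
For the empty matrix, set $\mu_B=-\infty$, $f_B(z)=z$ and $N_B=1$.

The function $N_B$ is nonincreasing and $f_B'=N_B^2$. Thus $f_B$ is an increasing concave bijection from $(\mu_B,\infty)$ onto $\mathbb R$. For $M\ge0$ and $\zeta\in\mathbb R$, define the *barrier* $z_B^M(\zeta)>\mu_B$ as the unique solution of
$$f_B(z)-MN_B(z)=\zeta .$$
We write $z_B=z_B^0$. This function is convex, and
$$z_B'(\zeta)=N_B(z_B(\zeta))^{-2}\in(0,1]. \tag{4}$$
Since $\|G_B\|\le N_B$, comparing eigenvalues gives, for $h\ge0$,
$$G_B(z+h)^2\preceq G_B(z)^2\preceq(1+hN_B(z))^2\,G_B(z+h)^2. \tag{5}$$

Now let $B=H^{(i)}$ be $H$ with row and column $i$ deleted. Let $w$ be column $i$ of $H$ without its diagonal entry. For $z>\mu_B$ put
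$$s(z)=z-H_{ii}-w^*G_B(z)w,\qquad\text{so that}\qquad s'(z)=1+\|G_B(z)w\|^2 .$$
The function $s$ is increasing and concave. By the Schur complement criterion, $z>\mu_H$ if and only if $z>\mu_B$ and $s(z)>0$. For such $z$,
$$G_H=(0\oplus G_B)+yy^*/s,\qquad y=(1,G_Bw),\qquad \|y\|^2=s'.$$
Both summands are positive semidefinite. With $\rho=s'/s$, it follows that
$$f_H=f_B-\rho,\qquad \max(N_B,\rho)\le N_H\le N_B+\rho,\qquad (G_H)_{ii}=\frac1s,\qquad (G_H^2)_{ii}=\frac{s'}{s^2}. \tag{6}$$

**Lemma 4.** Let $B=H^{(i)}$ and $z>\mu_B$.

(a) If $s(z)>0$, then $|v_i|^2\le\min\{1/s'(z),\ (z-\mu_B)/s(z)\}$.

(b) If $s(z)\le0$, then $|v_i|^2\ge1/s'(z)$.

*Proof.* Write $v=(v_i,v')$, so that $(\mu_H-B)v'=v_iw$.

In case (a), $\mu_B\le\mu_H<z$. Hence $|v_i|\,\|G_B(z)w\|=\|G_B(z)(\mu_H-B)v'\|\le\|v'\|$, which gives $|v_i|^2s'(z)\le1$. Also $1/s(z)=G_H(z)_{ii}\ge|v_i|^2/(z-\mu_H)$, which gives the second bound.

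In case (b), $\mu_H\ge z>\mu_B$. Hence $v'=v_iG_B(\mu_H)w$ and $|v_i|^2=1/s'(\mu_H)\ge1/s'(z)$. ∎

### 2.2 One random row

We use the Hanson–Wright inequality [20], applied to real and imaginary parts. Under (S), for a fixed Hermitian $Q$ and $t\ge1$, with probability at least $1-e^{-t}$,
$$|w^*Qw-\mathbb E\,w^*Qw|\le C(\sqrt t\,\|Q\|_F+t\|Q\|). \tag{7}$$
Under (W) the mean is $\operatorname{tr}Q$. If also $Q\succeq0$, then with the same probability
$$w^*Qw\ge\operatorname{tr}Q-C\sqrt t\,\|Q\|_F. \tag{8}$$
To see this, obtain $Q'$ from $Q$ by setting to zero all eigenvalues above $\|Q\|_F/\sqrt t$. Then $Q'\preceq Q$, and both $\operatorname{tr}(Q-Q')$ and $t\|Q'\|$ are at most $\sqrt t\|Q\|_F$. Now apply (7) to $Q'$.

Let $\mathbb P_i$ and $\mathbb E_i$ denote conditioning on $B=H^{(i)}$. Let $z>\mu_B$ depend only on $B$, and write $G=G_B(z)$ and $N=N_B(z)$. Define $\xi$ and $\chi$ *at $z$* by
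$$s(z)=f_B(z)-\lambda_i+N\xi,\qquad s'(z)=N^2\chi .$$
Thus $N\xi=\operatorname{tr}G-w^*Gw-W_{ii}$ and $N^2(\chi-1)=w^*G^2w-\operatorname{tr}G^2$. In particular,
$$\mathbb E_i\xi=0,\qquad\mathbb E_i\chi=1 .$$
Apply (7) and (8) to $G$ and $G^2$, using $\|G^2\|_F\le\|G\|N$. There is $C_0\ge1$ such that, for $t\ge1$, with $\mathbb P_i$-probability at least $1-e^{-t}$,
$$-C_0\Big(\sqrt t+\frac{t\|G\|}N\Big)\le\xi\le C_0\sqrt t,\qquad 1-C_0\frac{\sqrt t\,\|G\|}N\le\chi\le C_0t. \tag{9}$$

Call $X$ *conditionally subexponential* if $\mathbb P_i(|X|>Ct)\le e^{-t}$ for all $t\ge1$. Each conditional moment of such an $X$ is bounded by a constant, and $\mathbb E_ie^{u|X|}\le1+Cu$ for $0\le u\le c$. By (9), both $\xi$ and $\chi$ are conditionally subexponential.

### 2.3 Stability of the barrier

**Lemma 5.** Let $B=H^{(i)}$, $M\ge0$, $z_0=z_B^M(\zeta)$ and $z_1=z_H^M(\zeta)$. Then $z_1\ge z_0$.

Suppose also that $\Delta=f_B(z_0)-\lambda_i>0$. For $t\ge1$ put $h=C_1(M+1)t/\Delta$, where $C_1=C_0^2/2+2C_0$. With $\mathbb P_i$-probability at least $1-e^{-t}$,
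$$z_1\le z_0+h,\qquad s(z_0+h)\ge\Delta/2,\qquad s'(z_0+h)\le C_0t\,N_B(z_0)^2 .$$

*Proof.* By (6), $f_H-MN_H\le f_B-MN_B$ on $(\mu_H,\infty)$. Hence $z_1\ge z_0$.

Put $z=z_0+h$ and $N=N_B(z)\le N_B(z_0)$. Then $\|G_B(z)\|\le1/h$, and concavity gives $f_B(z)\ge f_B(z_0)+hN^2$. On the event (9) at $z$, we have $s'(z)\le C_0tN^2$ and
$$s(z)\ge\Delta+hN^2-C_0\sqrt t\,N-\frac{C_0t}h\ge\Delta-\Big(\frac{C_0^2}4+C_0\Big)\frac th\ge\frac\Delta2 .$$
So $z>\mu_H$ and $\rho(z)\le2C_0tN^2/\Delta$. By (6),
$$f_H(z)-MN_H(z)\ge\zeta+hN^2-(M+1)\rho(z)\ge\zeta .$$
Therefore $z_1\le z$. ∎

Taking $M=0$ shows that, for $\zeta>\lambda_i$,
$$(\zeta-\lambda_i)\big(z_H(\zeta)-z_{H^{(i)}}(\zeta)\big)\ \text{ is nonnegative and conditionally subexponential.} \tag{10}$$

Define $q_i(\zeta)=(G_H^2)_{ii}/N_H^2\ge0$, evaluated at $z_H(\zeta)$. By (4),
$$z_H'(\zeta)+\sum_iq_i(\zeta)=1. \tag{11}$$

**Lemma 6.** Let $B=H^{(i)}$ and $\Delta=\zeta-\lambda_i>0$. Take $N=N_B$, $\xi$ and $\chi$ at $z_0=z_B(\zeta)$, and put $\kappa=(\chi+|\xi|)N/\Delta$. Then
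$$q_i(\zeta)\ge\frac\chi{\Delta^2}(1-8\kappa)_+ .$$

*Proof.* We may assume $\kappa\le1/4$. Then $s(z_0)=\Delta+N\xi$ lies in $[\frac34\Delta,(1+\kappa)\Delta]$. So $z_0>\mu_H$ and $\rho(z_0)\le\frac43\kappa N$. By (6), $\tilde N=N_H(z_0)$ satisfies $N\le\tilde N\le(1+\frac43\kappa)N$.

Let $h=z_H(\zeta)-z_0\ge0$. By (5) and (6),
$$\tfrac43\kappa\tilde N\ge\rho(z_0)=f_H(z_0+h)-f_H(z_0)\ge\int_0^h\frac{\tilde N^2\,du}{(1+u\tilde N)^2}=\frac{h\tilde N^2}{1+h\tilde N}.$$
Thus $(1+h\tilde N)^{-1}\ge1-\frac43\kappa$. Using (5) again, together with $N_H(z_0+h)\le\tilde N$, we get
$$q_i(\zeta)\ge\frac{s'(z_0)}{(1+h\tilde N)^2s(z_0)^2\tilde N^2}\ge\frac\chi{\Delta^2}\left[\frac{1-\frac43\kappa}{(1+\kappa)(1+\frac43\kappa)}\right]^2\ge\frac\chi{\Delta^2}(1-8\kappa).\qquad∎$$

## 3. The key estimate

**Proposition 7.** Let $x>0$ and $\zeta\in\mathbb R$. Suppose that one of the following holds:

(a) $\max_i\lambda_i\ge\zeta+x$;

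(b) $\max_i\lambda_i\le\zeta-x$ and $x^{-2}+\sum_i(\zeta+2x-\lambda_i)^{-2}\ge1$.

Then $\mathbb P\big(z_H'(\zeta)>Ct/x^2\big)\le e^{-t}$ for all $t\ge1$.

*Proof under (a).* Choose $i$ with $\lambda_i\ge\zeta+x$. Put $B=H^{(i)}$, $z=z_H(\zeta)$ and $z_*=z_B(\zeta+x/2)$.

If $z\ge z_*$, then (6) gives $N_H(z)\ge\rho(z)=f_B(z)-\zeta\ge x/2$.

If $z<z_*$, then on the event (9) at $z_*$,
$$0<s(z)\le s(z_*)\le-x/2+C_0\sqrt t\,N_B(z_*).$$
Hence $N_H(z)\ge N_B(z)\ge N_B(z_*)\ge x/(2C_0\sqrt t)$. In both cases (4) gives the claim.

*Proof under (b).* Put $\zeta_1=\zeta+x$. For any Hermitian $B$ define $Z_B=x\,(z_B(\zeta_1)-z_B(\zeta))$. By convexity,
$$0<x^2z_B'(\zeta)\le Z_B\le x^2z_B'(\zeta_1)\le x^2. \tag{12}$$
Let $\phi(y)=e^{\varepsilon y}-1$ and $m=\mathbb E\phi(Z_H)<\infty$. We show that $m\le1$ for a small constant $\varepsilon\in(0,1)$. The claim then follows from (12) and Markov's inequality. The constants $C$ below do not depend on $\varepsilon$.

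*Step 1: one index.* Fix $i$, and put $B=H^{(i)}$ and $\Delta=\zeta_1-\lambda_i\ge2x$. Note that $\zeta-\lambda_i\ge\Delta/2$. By (10) at $\zeta$ and at $\zeta_1$,
$$|Z_H-Z_B|=\eta\,x/\Delta$$
with $\eta$ conditionally subexponential. Since $\phi$ is convex,
$$\phi(Z_H)\ge\phi(Z_B)-\varepsilon e^{\varepsilon Z_B}\eta\,x/\Delta .$$
Apply Lemma 6 at $\zeta_1$, with $N,\xi,\chi,\kappa$ as defined there:
$$\Delta^2\phi(Z_H)\,q_i(\zeta_1)\ge\phi(Z_B)\,\chi(1-8\kappa)-\varepsilon e^{\varepsilon Z_B}\chi\eta\,x/\Delta .$$
We have $\mathbb E_i\chi=1$, $\mathbb E_i[\chi\kappa]\le CN/\Delta$ and $\mathbb E_i[\chi\eta]\le C$. By (4) and (12), $N\le x/\sqrt{Z_B}$. Also $\phi(y)\le\sqrt{\varepsilon y}\,e^{\varepsilon y}$, because $1-e^{-u}\le\sqrt u$. Thus $\phi(Z_B)N\le\sqrt\varepsilon\,x\,e^{\varepsilon Z_B}$, and
$$\Delta^2\,\mathbb E_i[\phi(Z_H)q_i(\zeta_1)]\ge\phi(Z_B)-C\sqrt\varepsilon\,\frac x\Delta\,e^{\varepsilon Z_B}. \tag{13}$$

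For small $\varepsilon$ we also have
$$\big|\mathbb E_ie^{\varepsilon Z_H}-e^{\varepsilon Z_B}\big|\le e^{\varepsilon Z_B}\,\mathbb E_i\big(e^{\varepsilon\eta x/\Delta}-1\big)\le C\varepsilon\frac x\Delta e^{\varepsilon Z_B}.$$
In particular, $e^{\varepsilon Z_B}\le2\,\mathbb E_ie^{\varepsilon Z_H}$. Substituting both facts in (13) and taking expectations gives
$$\Delta^2\,\mathbb E[\phi(Z_H)q_i(\zeta_1)]\ge m-C_2\sqrt\varepsilon\,\frac x\Delta\,(m+1). \tag{14}$$

*Step 2: summation.* Choose $\varepsilon$ so small that also $2C_2\sqrt\varepsilon\le1$ and $\phi(2)\le\frac12$. Suppose, for a contradiction, that $m>1$. Since $(1-u)(1+u)^2\ge1$ for $0\le u\le\frac12$, inequality (14) gives
$$\mathbb E[\phi(Z_H)q_i(\zeta_1)]\ge\frac m{\Delta^2}\Big(1-\frac x\Delta\Big)\ge\frac m{(\Delta+x)^2}=\frac m{(\zeta+2x-\lambda_i)^2}.$$
For all $y\ge0$ we have $y\phi(y)\ge2\phi(y)-2\phi(2)$. So (12) gives
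$$\mathbb E[\phi(Z_H)z_H'(\zeta_1)]\ge x^{-2}\,\mathbb E[Z_H\phi(Z_H)]\ge x^{-2}(2m-1)>x^{-2}m .$$
Multiply (11) at $\zeta_1$ by $\phi(Z_H)$ and take expectations. This yields
$$m>m\Big(x^{-2}+\sum_i(\zeta+2x-\lambda_i)^{-2}\Big)\ge m,$$
which is a contradiction. ∎

## 4. The upper bound in Theorem 1

Put $L=\omega-\lambda_j$, $B=H^{(j)}$ and $z_*=z_B(\lambda_j+L/4)$. We first show that, with probability at least $1-e^{-t}$,
$$\sqrt t\,N_B(z_*)\ge c_1L. \tag{15}$$

If $\max_{i\ne j}\lambda_i\ge\lambda_j+L/2$, apply Proposition 7(a) to $B$ with $\zeta=\lambda_j+L/4$ and $x=L/4$.

Otherwise apply Proposition 7(b) to $B$ with $x=L/6$ and $\zeta=\omega-2x$. Its hypotheses hold because $\zeta-x=\lambda_j+L/2$ and, by (3),
$$x^{-2}+\sum_{i\ne j}(\omega-\lambda_i)^{-2}\ge1 .$$
Moreover $z_B'(\lambda_j+L/4)\le z_B'(\zeta)$ by convexity. In both cases (15) follows from (4).

Let $a=\min(c_1,1/(8C_0))$. If $aL\le\sqrt t$, then $|v_j|\le1\le\sqrt t/(aL)$ and we are done. So assume $aL>\sqrt t$. The function
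$$\Psi(z)=\sqrt t\,N_B(z)+t\|G_B(z)\|$$
decreases continuously to $\sqrt t$ as $z\to\infty$. On the event (15) there is therefore a point $z\ge z_*$, depending only on $B$, with $\Psi(z)=aL$. Write $N=N_B(z)$ and $G=G_B(z)$. On the event (9) at $z$,
$$s(z)\ge L/4-C_0\Psi(z)\ge L/8 .$$
So Lemma 4(a) applies. There are two cases.

- If $C_0\sqrt t\,\|G\|\le N/2$, then $\chi\ge\frac12$ and $aL\le2\sqrt t\,N$. Hence $|v_j|^2\le2/N^2\le8t/(aL)^2$.
- Otherwise $aL\le3C_0t\|G\|=3C_0t/(z-\mu_B)$. Hence $|v_j|^2\le(z-\mu_B)/s(z)\le24C_0t/(aL^2)$.

The total failure probability is at most $2e^{-t}$. ∎

## 5. The lower bound in Theorem 1

Here we use the barrier with $M>0$. The extra term $MN$ absorbs the error terms.

**Proposition 8.** There is a constant $M\ge1$ such that, whenever $\zeta>\max_i\lambda_i$ and $\sigma=\sum_i(\zeta-\lambda_i)^{-2}<1$,
$$\mathbb E\,N_H\big(z_H^M(\zeta)\big)^2\le\frac1{1-\sigma}.$$

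*Proof.* Let $M\ge1$. The constants in this proof do not depend on $M$. Fix $i$, and take $B,z_0,z_1,\Delta,h$ as in Lemma 5. Put $N=N_B(z_0)$ and $X_i=(G_H(z_1)^2)_{ii}$. Then
$$\Delta=\zeta-\lambda_i+MN>MN,\qquad hN\le2C_1t .$$

On the event of Lemma 5,
$$MN_H(z_1)=f_H(z_1)-\zeta\le f_B(z_0+h)-\zeta\le MN+hN^2 .$$
So $N_H(z_1)\le CtN$. By (5) and (6), on the same event,
$$X_i\le(1+hN_H(z_1))^2\,\frac{s'(z_0+h)}{s(z_0+h)^2}\le Ct^5\frac{N^2}{\Delta^2}.$$
Since $t\ge1$ is arbitrary, integrating the tail gives $(\mathbb E_iX_i^2)^{1/2}\le CN^2/\Delta^2$.

Now take $\xi,\chi$ at $z_0$, and let $\mathcal E=\{N|\xi|\le\Delta/2\}$. Chebyshev's inequality gives $\mathbb P_i(\mathcal E^c)\le CN^2/\Delta^2$. On $\mathcal E$ we have $s(z_0)>0$, so $\mu_H<z_0\le z_1$ and
$$X_i\le\frac{s'(z_0)}{s(z_0)^2}=\frac{\chi N^2}{(\Delta+N\xi)^2}\le\frac{\chi N^2}{\Delta^2}\Big(1+\frac{6N|\xi|}\Delta\Big).$$
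Using $\mathbb E_i\chi=1$, and the Cauchy–Schwarz inequality on $\mathcal E^c$, we obtain
$$\mathbb E_iX_i\le\frac{N^2}{\Delta^2}\Big(1+C_3\frac N\Delta\Big).$$
Choose $M=\max(1,C_3)$. Since $1+u\le(1-u)^{-2}$ for $0\le u<1$,
$$\mathbb E_iX_i\le\frac{N^2}{(\Delta-MN)^2}=\frac{N^2}{(\zeta-\lambda_i)^2}.$$

We finish by induction on the size of $H$. The claim is trivial for the empty matrix. The induction hypothesis for $B$ gives $\mathbb EN^2\le1/(1-\sigma)$. Therefore
$$\mathbb EN_H(z_1)^2=1+\sum_i\mathbb EX_i\le1+\frac\sigma{1-\sigma}=\frac1{1-\sigma}.\qquad∎$$

*Proof of the lower bound.* Put $L=\omega-\lambda_j$ and $B=H^{(j)}$. Apply Proposition 8 to $B$ with $\zeta=\omega$. By (3), $1-\sigma=L^{-2}$. So with probability at least $3/4$, the point $\hat z=z_B^M(\omega)$ satisfies
$$N_B(\hat z)\le2L,\qquad\omega\le f_B(\hat z)\le\omega+2ML .$$
Fix such a $B$. The function $\zeta\mapsto N_B(z_B(\zeta))$ has derivative $-\operatorname{tr}G_B^3/N_B^3\in[-1,0]$. Hence at $z=z_B(\lambda_j-L)=z_B(\omega-2L)$,
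$$N=N_B(z)\le(2M+4)L,\qquad s(z)=-L+N\xi,\qquad s'(z)=N^2\chi .$$

Since $\mathbb E_j\xi=0$ and $\mathbb E_j\xi^2\le C$, Cantelli's inequality gives $\mathbb P_j\big(\xi\le1/(2M+4)\big)\ge c_2>0$. Markov's inequality gives $\mathbb P_j(\chi>2/c_2)\le c_2/2$. So with conditional probability at least $c_2/2$, both $s(z)\le0$ and $s'(z)\le CL^2$ hold. Lemma 4(b) then gives $|v_j|\ge c/L$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**The mean.** By Theorem 1,
$$\mathbb E\sin^2\theta\asymp S:=\sum_{j\ge2}(\omega-\lambda_j)^{-2}=1-(\omega-\lambda_1)^{-2}.$$
Clearly $S\le\min(1,\|d\|_2^2)$. If $\omega-\lambda_1\ge2$, then $S\ge3/4$. Otherwise
$$S\ge\sum_{j\ge2}(2+1/d_j)^{-2}\ge\tfrac19\sum_{j\ge2}\min(1,d_j^2)\ge\tfrac19\min(1,\|d\|_2^2).$$

**The tail.** Put $r=\|d\|_2+\sqrt t/\delta$. We may assume that $r$ is below a small constant, since $\sin\theta\le1$. Let $B=H^{(1)}$, $\zeta_-=\lambda_1-3\delta/4$ and $\zeta_+=\lambda_1-\delta/2$. For $\zeta\in[\zeta_-,\zeta_+]$ and $i\ge2$ we have $\zeta-\lambda_i\ge1/(4d_i)$. Fix such a $\zeta$.

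*Step 1: the mean of $z_B'$.* The map $B\mapsto z_B(\zeta)$ has epigraph
$$\{(B,z):z-B\succ0,\ \operatorname{tr}(z-B)^{-1}\le z-\zeta\}.$$
This set is convex, so the map is convex. Implicit differentiation gives $\partial z_B/\partial B_{ii}=q_i$, where $q_i$ now refers to $B$. Put $\Delta=\zeta-\lambda_i$ and $B^+=B+\frac\Delta2e_ie_i^*$. Then
$$q_i\le\frac2\Delta\big(z_{B^+}(\zeta)-z_B(\zeta)\big)\le\frac2\Delta\big(z_{B^+}(\zeta)-z_{B^{(i)}}(\zeta)\big).$$
Applying (10) to $B^+$ gives $\mathbb Eq_i\le Cd_i^2$. By (11),
$$\mathbb Ez_B'(\zeta)\ge1-C\|d\|_2^2. \tag{16}$$

*Step 2: concentration.* Let $\mathcal F_k=\sigma(W_{ab}:2\le a,b\le k)$, and let $D_k$ be the Doob martingale differences of $z_B(\zeta)$. The variable $z_{B^{(k)}}(\zeta)$ does not depend on row $k$. Hence
$$D_k=\mathbb E[Y_k\mid\mathcal F_k]-\mathbb E[Y_k\mid\mathcal F_{k-1}],\qquad Y_k=z_B(\zeta)-z_{B^{(k)}}(\zeta).$$
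Since $\mathcal F_{k-1}\subset\sigma(B^{(k)})$, statement (10) and Jensen's inequality show that $D_k/d_k$ is subexponential given $\mathcal F_{k-1}$. Thus $\mathbb E[e^{\tau D_k}\mid\mathcal F_{k-1}]\le e^{C\tau^2d_k^2}$ for $|\tau|\le c\delta$. By Chernoff's bound, with probability at least $1-e^{-t}$,
$$|z_B(\zeta)-\mathbb Ez_B(\zeta)|\le C(\sqrt t\,\|d\|_2+t/\delta)\le C\delta r^2. \tag{17}$$

*Step 3: the first row.* Integrate (16) over $[\zeta_-,\zeta_+]$ and apply (17) at both endpoints. With probability at least $1-2e^{-t}$,
$$z_B'(\zeta_+)\ge\frac4\delta\big(z_B(\zeta_+)-z_B(\zeta_-)\big)\ge1-Cr^2 .$$
By (4), this gives $\|G_B(z_B(\zeta_+))\|_F\le Cr\le1$. At $z=z_B(\zeta_+)+\delta/8$, with $G=G_B(z)$, we therefore have
$$\|G\|_F\le Cr,\qquad\|G\|\le8/\delta,\qquad N_B(z)^2\le2,\qquad f_B(z)\le\zeta_++\delta/4=\lambda_1-\delta/4 .$$
On the event (9) for row 1 at $z$, we get $s(z)\le-\delta/4+C_0\sqrt{2t}\le0$, because $\sqrt t/\delta\le r$ is small. Lemma 4(b) and (7) now give
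$$\sin^2\theta\le\|Gw\|^2\le\|G\|_F^2+C\big(\sqrt t\,\|G\|\|G\|_F+t\|G\|^2\big)\le Cr^2 .$$
The total failure probability is at most $4e^{-t}$. ∎

## 7. Proof of Theorem 3

**(a)** We now assume only (S). We need the subgaussian Chevet inequality. For an index set $J$ and a fixed positive diagonal matrix $D$, with probability at least $1-e^{-t}$,
$$\|D^{-1/2}W_{JJ}D^{-1/2}\|\le C\Big(\sqrt{\|D^{-1}\|\operatorname{tr}D^{-1}}+\sqrt t\,\|D^{-1}\|\Big). \tag{18}$$
This is Talagrand's comparison inequality in its tail form [21, §§8.5–8.6], applied to $y\mapsto y^*W_{JJ}y$ on the ellipsoid $\{y^*Dy\le1\}$. The ellipsoid has radius $R=\|D^{-1}\|^{1/2}$ and Gaussian width at most $(2\operatorname{tr}D^{-1})^{1/2}$. The increments of the process have subgaussian norm at most $CR\|y-y'\|$.

Write $\Delta_i=\lambda_1-\lambda_i$. The hypothesis reads $\|d\|_1\le c_*\delta$, and we take $c_*\le1$. Put $\gamma=\max(\delta,C_4\sqrt t)$ with $C_4$ large. If $\Delta_j<\gamma$, then $\Delta_j<C_4\sqrt t$ and the claim is trivial. So assume $\Delta_j\ge\gamma$, and let
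$$B=H^{(j)},\qquad J=\{i\ne j:\Delta_i\ge\gamma\},\qquad D=\operatorname{diag}(\Delta_i)_{i\in J},\qquad k=\#\{i:\Delta_i<\gamma\}.$$
If $\gamma=\delta$, then $k=1$. Otherwise $k\le1+\gamma\|d\|_1\le1+\gamma^2$. In both cases $k\le1+C_4^2t$.

For $C_4$ large and $c_*$ small, (18) and the subgaussian tail bound give, with probability at least $1-3e^{-t}$,
$$W_{JJ}\preceq D/4,\qquad|W_{11}|\le\gamma/4,\qquad|W_{jj}|\le\gamma/4 .$$
On this event $\mu_B\ge H_{11}\ge\lambda_1-\gamma/4$, and so $\mu_B-H_{JJ}\succeq D/2$.

Put $h=C_5t/\Delta_j$, $z=\mu_B+h$ and $G=G_B(z)$. The matrix $H_{JJ}$ is obtained from $B$ by deleting $k$ rows and columns. Cauchy interlacing gives
$$\operatorname{tr}G\le k/h+\operatorname{tr}(z-H_{JJ})^{-1}\le k/h+2\|d\|_1 .$$
Apply (7) conditionally on $B$, using $\mathbb E_jw^*Gw\le C\operatorname{tr}G$, $\|G\|=1/h$ and $\|G\|_F^2\le\|G\|\operatorname{tr}G$. Outside a further event of probability $e^{-t}$,
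$$w^*Gw\le C(\operatorname{tr}G+t/h)\le Cc_*\delta+C(2+C_4^2)\Delta_j/C_5\le\Delta_j/4,$$
provided $c_*$ is small and $C_5$ is large. Hence
$$s(z)\ge\Delta_j-\gamma/2-\Delta_j/4\ge\Delta_j/4 .$$
Lemma 4(a) gives $|v_j|^2\le4h/\Delta_j=4C_5t\,d_j^2$.

**(b)** The hypothesis is equivalent to $\sum_{i\ge3}d_i>\delta$. Let $W_{2i}=W_{i2}$, $i\ge3$, be independent random signs, and set all other entries to zero. Then $H=\lambda_1\oplus H^{(1)}$.

The Schur complement of $\lambda_1-H^{(1)}$ at index 2 equals $\delta-\sum_{i\ge3}d_i<0$. So $H^{(1)}$ has an eigenvalue larger than $\lambda_1$, and $v_1=0$. Finally,
$$1=\sum_{j\ge2}|v_j|^2\le\|d\|_2^2\,\max_{j\ge2}\frac{|v_j|^2}{d_j^2}.\qquad∎$$
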